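\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\se}{\sigma_{\mathrm{ess}}}
\newcommand{\hM}{\widehat M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the classes of material laws that are stable under homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
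\maketitle

\begin{abstract}
We study $G$-limits of evolutionary equations $(\partial_tM_n(\partial_t^{-1})+A)u_n=f$ for an arbitrary skew-selfadjoint operator $A$. Suppose that the operators $M_n(0)$ are uniformly positive on a common range, with orthogonal projection $P$. We prove that analyticity at $0$ always passes to the limit if and only if $0$ is not an accumulation point of the essential spectrum of $P(1-A^2)^{-1}P$. No compactness or compatibility condition is imposed. We also give necessary and sufficient conditions for the limit to be free of memory and for it to be bounded. Unless $A$ has compact resolvent, every positive definite holomorphic law, bounded or not, is the $G$-limit of a bounded sequence. This settles a question of Burazin, Erceg and Waurick for every $A$.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics subject classification 2020:} 35B27, 74Q15, 47A56, 47A53, 35Q61, 35Q79}

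\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Homogenization replaces an equation with rapidly varying coefficients by an effective one. The effective equation need not be of the original type. For instance, a mixture of materials without memory may have memory \cite{Tartar,AHZ}. A compactness theorem should therefore also say which properties of the constitutive relation survive the limit.

We treat this question for evolutionary equations in the sense of Picard \cite{Picard,STW},
\begin{equation}\label{eq:evo}
 (\partial_tM(\partial_t^{-1})+A)u=f .
\end{equation}
Here $A$ is skew-selfadjoint in a Hilbert space $H$. The material law $M$ is a holomorphic $L(H)$-valued function with $\Re z^{-1}M(z)\geq c>0$ on a disc $B_r=\{z;|z-r|<r\}$. The classical equations of heat conduction, elasticity and electromagnetism have affine laws $M(z)=M_0+zM_1$, and the range of $M_0$ records which unknowns are differentiated in time. A sequence of laws $G$-converges if the solution operators of \eqref{eq:evo} converge in the weak operator topology.

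Waurick treated operators $A$ with compact resolvent in \cite{W13} and the case $A=0$ in \cite{W14}. Our starting point is the main theorem of his paper \cite{W16}. It concerns bounded sequences $(M_n)_n$ of laws that are analytic at $0$, and it has three hypotheses:
\begin{itemize}
\item the $(NC)$-property: $A$ has compact resolvent on $(\ker A)^\perp$;
\item the range condition: the $M_n(0)$ are uniformly positive on a common range $V$;
\item a compatibility condition on certain blocks of $M_n'(0)$.
\end{itemize}
It asserts that a subsequence $G$-converges to a law $N$ that is analytic at $0$ and satisfies $\ran N(0)=V$. The optimality of the compatibility condition is left open there.

Later work removed hypotheses and gave up part of the conclusion. Under the $(NC)$-property alone, the limit is identified through the Schur topology of nonlocal $H$-convergence \cite{W18,BSW,BFSW}; see \cite{BPW} for recent progress on that topology. The convergence theorem of \cite[Section 3.3]{BFSW} takes the boundedness of the limit law as a hypothesis. The most general compactness result we know is due to Burazin, Erceg and Waurick \cite[Theorem 3.3]{BEW}. It holds for every $A$, but for a bounded sequence it yields only a holomorphic limit with $\|N(z)\|=O(1/|z|)$. In \cite[Remark 3.6]{BEW} they conjecture that the limit can be unbounded and ask for minimal conditions that exclude this.

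We determine exactly when the stronger conclusions hold. Call a sequence \emph{of first order} if $M_n(z)=M_n^{(0)}+O(z)$ uniformly, with $M_n^{(0)}\geq0$, and \emph{admissible} if it also satisfies the range condition. Let $P$ be the projection onto $V$. Theorems \ref{thm:main} and \ref{thm:free} give the following equivalences.

\begin{center}\small
\begin{tabular}{lll}
sequences & every $G$-limit is & if and only if\\ \hline
admissible, affine & affine & $(1+A)^{-1}P$ is compact\\
admissible, analytic at $0$ & analytic at $0$ & $\se(P(1-A^2)^{-1}P)$ misses some $(0,\delta)$\\
admissible & bounded & condition (C3) of Section \ref{sec:main} holds\\
of first order & bounded & $\se(A)$ is bounded\\
bounded & bounded & $A$ has compact resolvent
\end{tabular}
\end{center}

The second line is the sharp form of the theorem in \cite{W16}. The range $V$ and the positivity constants are preserved, and neither the $(NC)$-property nor the compatibility condition is needed. It also shows that the statement in \cite{W16} needs a hypothesis on the position of $V$ relative to $\ker A$ (Example \ref{ex:angle}). The last three lines answer the question in \cite{BEW}. We also find all possible limits in two cases, see Theorems \ref{thm:closure} and \ref{thm:free}(b). As in \cite{W16,BEW}, coefficients are arbitrary bounded operators. The sequences in our necessity proofs are in general not multiplication operators.

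The proofs rest on a description of $G$-limits as Schur complements (Theorem \ref{thm:rep}), whose ingredients have precedents. Schur complements with respect to $\ker A$ are central to \cite{W16,BSW}. Adding a variable for the oscillations is the idea of two-scale convergence, see \cite{NVW} for evolutionary equations. Representing memory by hidden variables is familiar from \cite{Tartar,FS}. Our tools are Calkin's representation \cite{Calkin} and Voiculescu's theorem \cite{Voi}; for their use with ultrapowers in operator theory see \cite{Boe}.

Section \ref{sec:disc} explains the mechanism with an example. Section \ref{sec:set} fixes the setting, and Section \ref{sec:pre} proves the description of $G$-limits. The main results are in Section \ref{sec:main} and are applied in Section \ref{sec:app}. The estimates they need are collected in Section \ref{sec:aux}.

Hilbert spaces are complex, and inner products are linear in the second argument. We write $x\otimes y$ for the operator $\langle y,\cdot\rangle x$.

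\section{Discussion of the main result}\label{sec:disc}

Let $A_0$ be skew-selfadjoint in a Hilbert space $H_0$, and let $A$ act as $A_0$ pointwise in $H=L_2((0,1);H_0)$. Let $M_n$ be multiplication by $\mu(ny)$, $y\in(0,1)$, where $\mu$ is $1$-periodic and takes each of the values $1$ and $3$ on half a period. For $A_0=\partial_x$ in $L_2(\R)$ this is transport in a layered medium, and the following computation is classical, cf.\ \cite{AHZ,Tartar}.

Put $s=1/z$. The solutions of $(sM_n+A)u_n=f$ converge weakly to the mean $u$ of $u_-=(s+A)^{-1}f$ and $u_+=(3s+A)^{-1}f$. Together with the amplitude $w=(u_+-u_-)/2$ of the oscillation, $u$ solves
\[
 \left(s\begin{pmatrix}2&1\\1&2\end{pmatrix}+\begin{pmatrix}A&0\\0&A\end{pmatrix}\right)\begin{pmatrix}u\\w\end{pmatrix}=\begin{pmatrix}f\\0\end{pmatrix}.
\]
Eliminating $w$ gives the effective law
\[
 N(z)=2-s(2s+A)^{-1}=2-(2+zA)^{-1}.
\]
If $A_0$ is bounded, $N$ is analytic at $0$. If $i\lambda\in\sigma(A_0)$ and $s=\nu-i\lambda/2$, then $\|N(z)-2\|=|s|/(2\nu)$. So $N$ is unbounded on every $B_r$ when $A_0$ is unbounded. The bare existence of unbounded limits is thus elementary. Our aim is to decide the matter for each given $A$.

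We shall show that every $G$-limit arises by such an elimination. The variable $w$ ranges over a space of weakly null sequences, on which only the classes of $(1+A)^{-1}$ and $P$ modulo compact operators matter. Conversely, every enlarged system of this kind comes from a sequence of laws on $H$. The simplest enlarged system produces the term $z(z+G)^{-1}$, where $G$ represents $P(1+A)^{-1}P$ modulo compact operators. This term is analytic at $0$ precisely when $G$ has closed range. The real part of $P(1+A)^{-1}P$ is $P(1-A^2)^{-1}P$, which explains the form of our criterion.

\section{Setting}\label{sec:set}

Throughout, $H\neq\{0\}$ is a separable Hilbert space, $A$ is skew-selfadjoint in $H$, and $J=(1+A)^{-1}$. Further, $V\subseteq H$ is a closed subspace and $P\in L(H)$ is the orthogonal projection onto $V$.

For $\nu>0$ let $H_{\nu,0}=L_2(\R,e^{-2\nu t}dt;H)$. The Fourier--Laplace transformation turns $\partial_t$ into multiplication by $i\xi+\nu$. Note that $B_r=\{z\ne0;\Re z^{-1}>1/(2r)\}$. For a holomorphic $M\colon B_r\to L(H)$ and $\nu>1/(2r)$, the operator $M(\partial_t^{-1})$ corresponds to multiplication by $M((i\xi+\nu)^{-1})$.

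\begin{defn}
Let $c>0$. A \emph{$(c)$-law} on $B_r$ is a holomorphic function $M\colon B_r\to L(H)$ with $\Re z^{-1}M(z)\geq c$. We put $S_M(z)=(z^{-1}M(z)+A)^{-1}$. A sequence of laws is \emph{bounded} if $\sup_{n,z}\|M_n(z)\|<\infty$.
\end{defn}

The bounded $(c)$-laws are the $(c)$-material laws of \cite{W16}. Unbounded laws were admitted in \cite{BEW}, where the variable is $1/z$.

\begin{thm}[{\cite{Picard}; for unbounded $M$ see \cite[Section 2]{BEW}}]
Let $M$ be a $(c)$-law on $B_r$ and $\nu>1/(2r)$. Then $\partial_tM(\partial_t^{-1})+A$ is closable in $H_{\nu,0}$. Its closure has the causal inverse $S_M(\partial_t^{-1})$, and $\|S_M(z)\|\leq1/c$.
\end{thm}

\begin{defn}
A sequence $(M_n)_n$ of $(c)$-laws \emph{$G$-converges} on $B_r$ to a $(c')$-law $N$ if $S_{M_n}(\partial_t^{-1})\to S_N(\partial_t^{-1})$ in the weak operator topology of $L(H_{\nu,0})$ for all $\nu>1/(2r)$.
\end{defn}

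The solution operators commute with $\partial_t$, so the space $H_{\nu,-1}$ used in \cite{W16} gives the same notion. The next lemma is known, cf.\ \cite[Section 3]{BEW}.

\begin{lem}\label{lem:ptw}
Every sequence $(M_n)_n$ of $(c)$-laws on $B_r$ has a subsequence along which $S_{M_n}(z)$ converges in the weak operator topology for all $z\in B_r$. The sequence $G$-converges to $N$ if and only if $S_{M_n}(z)\to S_N(z)$ in this topology for all $z\in B_r$. The $G$-limit is unique.
\end{lem}

\begin{proof}
Montel's theorem and a diagonal argument give the subsequence, with a bounded holomorphic limit. By dominated convergence, pointwise convergence of the symbols implies convergence of the multiplication operators. These operators determine their symbols, so the converse follows by passing to subsequences. Finally, $S_N(z)$ determines $N(z)$ on the dense set $D(A)$.
\end{proof}

\section{Preliminary results}\label{sec:pre}

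The operator acting on the oscillations may be multivalued, so we work with resolvents. Call a bounded operator $I$ on a Hilbert space a \emph{skew resolvent} if $2I-1$ is unitary, that is, if $\Re I=I^*I=II^*$. Put
\[
 \cA(I)=\{(w,a);\,w=I(w+a)\}.
\]
This set consists of the pairs $(Iy,y-Iy)$, so $\Re\langle w,a\rangle=0$ on $\cA(I)$. The operator $J$ is a skew resolvent, and $\cA(J)$ is the graph of $A$.

\begin{lem}\label{lem:S}
Let $I$ be a skew resolvent and let $T$ be bounded with $\Re T\geq c>0$. Then
\[
 S=S(T,I):=I(1+(T-1)I)^{-1}=(1+I(T-1))^{-1}I
\]
is well defined, and $w=Sf$ if and only if $(w,f-Tw)\in\cA(I)$. Moreover,
\[
 c|Sf|^2\leq\Re\langle Sf,f\rangle,\qquad S^*=S(T^*,I^*),\qquad \ker S=\ker S^*=\ker I .
\]
\end{lem}

\begin{proof}
Let $w=Iy$ and $f=y+(T-1)w$. Since $\Re\langle w,y-w\rangle=0$, we have $c|w|^2\leq\Re\langle w,f\rangle$. Hence $|y|\leq(1+\|T-1\|/c)|f|$, and $1+(T-1)I$ is bounded below. The same holds for $1+(T^*-1)I^*$. Recall that $1+XY$ is injective, or invertible, exactly when $1+YX$ is. So the adjoint of $1+(T-1)I$ is injective, and both inverses exist. The remaining claims follow from the two formulas for $S$ and the normality of $I$.
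\end{proof}

\begin{defn}
Let $\mathfrak A$ be the $C^*$-algebra generated by $1$, $J$, $P$ and the compact operators on $H$. A \emph{cell} is a unital $*$-representation $\rho\colon\mathfrak A\to L(K_\rho)$ that vanishes on the compact operators. It is \emph{separable} if the Hilbert space $K_\rho$ is. We write
\[
 J_\rho=\rho(J),\quad P_\rho=\rho(P),\quad V_\rho=\ran P_\rho,\quad\cA_\rho=\cA(J_\rho).
\]
Let $\hM=(\hM_{jk})_{j,k=1}^2$ be a $(c)$-law with values in $L(H\oplus K_\rho)$. Its \emph{effective law} is
\begin{equation}\label{eq:eff}
 \hM^\rho(z)=\hM_{11}(z)-z^{-1}\hM_{12}(z)\,S\big(z^{-1}\hM_{22}(z),J_\rho\big)\,\hM_{21}(z).
\end{equation}
\end{defn}

By Lemma \ref{lem:S}, $\hM^\rho(z)u=\hM_{11}(z)u+\hM_{12}(z)w$, where $(w,a)$ is the unique solution of the \emph{cell problem}
\begin{equation}\label{eq:cell}
 (w,a)\in\cA_\rho,\qquad \hM_{21}(z)u+\hM_{22}(z)w+za=0 .
\end{equation}

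\begin{lem}\label{lem:schur}
$\hM^\rho$ is a $(c)$-law, and $S_{\hM^\rho}(z)$ is the compression of $S(z^{-1}\hM(z),J\oplus J_\rho)$ to $H$.
\end{lem}

\begin{proof}
Holomorphy is clear from \eqref{eq:eff}. With $v=(u,w)$ as in \eqref{eq:cell}, the identity $\Re\langle w,a\rangle=0$ gives
\[
 \Re\langle u,z^{-1}\hM^\rho(z)u\rangle=\Re\langle v,z^{-1}\hM(z)v\rangle\geq c|u|^2.
\]
Now let $(u,w)=S(z^{-1}\hM(z),J\oplus J_\rho)(f,0)$. The second row of this equation is \eqref{eq:cell}. The first row then reads $u\in D(A)$ and $z^{-1}\hM^\rho(z)u+Au=f$.
\end{proof}

We recall Calkin's construction \cite{Calkin}. Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\widehat H$ be the Hilbert space of bounded sequences in $H$ with inner product $\lim_{\mathcal U}\langle x_n,y_n\rangle$, modulo sequences of norm zero. Identify $H$ with the constant sequences. The orthogonal projection onto $H$ is the weak limit along $\mathcal U$. Thus $\widehat H=H\oplus K_\pi$, where $K_\pi$ consists of the sequences that tend weakly to $0$ along $\mathcal U$.

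A bounded sequence $(X_n)_n$ in $L(H)$ acts termwise as an operator $[X_n]$ on $\widehat H$. This defines a unital $*$-homomorphism, and the compression of $[X_n]$ to $H$ is the weak limit of $X_n$ along $\mathcal U$. For a constant sequence, $[X]=X\oplus\pi(X)$. Testing with weakly null sequences shows that $\pi(X)=0$ if and only if $X$ is compact. So $\pi$ restricts to a cell, and $\sigma(\pi(X))=\se(X)$.

We also use Voiculescu's theorem \cite[Theorem 1.3]{Voi}, see also \cite[Section II.5]{Dav}, in the following form. \emph{Let $\mathfrak B\subseteq L(H)$ be a separable $C^*$-algebra containing $1$. Let $\rho$ be a unital representation of $\mathfrak B$ on a separable Hilbert space $K$ that annihilates the compact operators in $\mathfrak B$. Then there are unitaries $U_n\colon H\to H\oplus K$ such that $\|U_nXU_n^*-X\oplus\rho(X)\|\to0$ for all $X\in\mathfrak B$.}

\begin{thm}\label{thm:rep}
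\begin{enumerate}[(a)]
\item Let $(M_n)_n$ be a bounded sequence of $(c)$-laws on $B_r$. It has a $G$-convergent subsequence. If it $G$-converges, its limit is $\hM^\pi$, where $\hM(z)=[M_n(z)]$.
\item Let $\rho$ be a separable cell. There are unitaries $U_n\colon H\to H\oplus K_\rho$ with $U_nPU_n^*=P\oplus P_\rho$ such that, for every $(c)$-law $\hM$ with values in $L(H\oplus K_\rho)$, the sequence $(U_n^*\hM U_n)_n$ $G$-converges to $\hM^\rho$.
\end{enumerate}
\end{thm}

The first sentence of (a) is due to \cite{BEW}.

\begin{proof}
(a) By Lemma \ref{lem:ptw} we may assume that $S_{M_n}(z)$ converges weakly for all $z$. By Cauchy's estimates, $z\mapsto(M_n(z))_n$ is holomorphic with values in $\ell_\infty(L(H))$. Hence $\hM$ is a $(c)$-law. Since $[\,\cdot\,]$ is a unital homomorphism,
\[
 [S_{M_n}(z)]=[S(z^{-1}M_n(z),J)]=S(z^{-1}\hM(z),J\oplus J_\pi).
\]
Compress to $H$ and apply Lemmas \ref{lem:schur} and \ref{lem:ptw}.

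(b) Take $U_n$ from Voiculescu's theorem for $\mathfrak A$, and fix a unit vector $e\in H$. For all $x\in H$ we have $U_nx\otimes U_ne\to(x,0)\otimes(e,0)$ in norm. The case $x=e$ gives $|\langle U_ne,(e,0)\rangle|\to1$. After multiplying the $U_n$ by unimodular numbers, $\langle U_ne,(e,0)\rangle\to1$. Applying the rank one operators to $(e,0)$ now gives $U_nx\to(x,0)$ for all $x\in H$.

The projections $P_n=U_nPU_n^*$ converge in norm to $\widehat P=P\oplus P_\rho$. For large $n$, the unitary part of $\widehat PP_n+(1-\widehat P)(1-P_n)$ conjugates $P_n$ to $\widehat P$, and it tends to $1$ in norm. Composing $U_n$ with it, we may assume $P_n=\widehat P$.

Let $M_n=U_n^*\hM U_n$. For $f,g\in H$,
\[
 \langle g,S_{M_n}(z)f\rangle=\big\langle U_ng,\,S(z^{-1}\hM(z),U_nJU_n^*)\,U_nf\big\rangle .
\]
By the norm continuity of inversion and Lemma \ref{lem:schur}, this tends to $\langle g,S_{\hM^\rho}(z)f\rangle$.
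\end{proof}

\section{A sharp compactness theorem for the homogenization of evolutionary equations}\label{sec:main}

\begin{defn}
A sequence $(M_n)_n$ of $(c)$-laws on $B_r$ is \emph{of first order} if there is $\beta\geq1$ such that, for all $n$ and $z\in B_r$,
\[
 M_n(z)=M_n^{(0)}+zM_n^{(1)}(z),\qquad0\leq M_n^{(0)}\leq\beta,\qquad\|M_n^{(1)}(z)\|\leq\beta .
\]
Such a sequence is called
\begin{itemize}
\item \emph{admissible} if $dP\leq M_n^{(0)}\leq\beta P$ for some $d>0$ and all $n$;
\item \emph{$0$-analytic} if the $M_n^{(1)}$ extend to uniformly bounded holomorphic functions on a common disc centred at $0$;
\item \emph{affine} if the $M_n^{(1)}$ are constant.
\end{itemize}
A single law has one of these properties if the constant sequence has it. On $H\oplus K_\rho$, admissibility refers to $P\oplus P_\rho$.
\end{defn}

The sequences in the main theorem of \cite{W16} are admissible and $0$-analytic. All four properties pass from $(M_n)_n$ to $\hM$ in Theorem \ref{thm:rep}(a), and from $\hM$ to $(U_n^*\hM U_n)_n$ in (b), with the same constants.

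For $L\geq1$, call a pair of vectors $(w,a)$ \emph{$L$-aligned} if
\[
 |w|=1,\qquad|(1-P)a|\leq L,\qquad|Pw|\,|Pa|\leq L|\langle w,a\rangle| .
\]
In a cell, $P$ is replaced by $P_\rho$. Let $W_L$ be the set of all limits $\lim_n|\langle w_n,Aw_n\rangle|$, where $w_n\rightharpoonup0$ in $D(A)$ with the graph norm and each $(w_n,Aw_n)$ is $L$-aligned. We consider three conditions on $A$ and $V$:
\begin{enumerate}[(C1)]
\item $(1+A)^{-1}P$ is compact.
\item $0$ is not an accumulation point of $\se(P(1-A^2)^{-1}P)$.
\item $W_L$ is bounded for every $L\geq1$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $(M_n)_n$ be admissible with constants $r,c,d,\beta$. It has a $G$-convergent subsequence, and the limit $N$ of any such subsequence is a $(c)$-law on $B_r$ with the following properties.
\begin{enumerate}[(a)]
\item If \textup{(C1)} holds and $(M_n)_n$ is affine, then $N$ is affine.
\item If \textup{(C2)} holds and $(M_n)_n$ is $0$-analytic, then $N$ is admissible and $0$-analytic, and $dP\leq N(0)\leq\beta P$. In particular, $\ran N(0)=V$.
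\item If \textup{(C3)} holds, then $N$ is bounded on $B_r$.
\end{enumerate}
Each condition is necessary. If \textup{(C1)}, \textup{(C2)} or \textup{(C3)} fails, there is a $G$-convergent admissible sequence of the form $M_n(z)=M_n^{(0)}+z$ whose limit is, respectively, not affine, not holomorphically extendable to $0$, or unbounded on every disc $B_{r'}$.
\end{thm}

In particular, (C1)$\Rightarrow$(C2)$\Rightarrow$(C3). Section \ref{sec:app} shows that neither implication can be reversed.

\begin{proof}
By Theorem \ref{thm:rep}(a), a $G$-convergent subsequence exists, and $N=\hM^\pi$ with $\hM$ admissible. Claims (a) and (b) follow from Lemma \ref{lem:cond} and Proposition \ref{prop:ana}. Claim (c) is Proposition \ref{prop:bdd}.

For necessity we use one family of examples. Let $\rho$ be a separable cell with $\dim V_\rho=\infty$. Then $P$ is not compact, so there is a partial isometry $E\colon H\to K_\rho$ with initial space $V$ and final space $V_\rho$. Let $\Xi\in L(K_\rho)$ satisfy $\delta P_\rho\leq\Xi\leq\delta^{-1}P_\rho$ for some $\delta>0$, and put $\kappa=1+2/\delta$. Then
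\[
 \hM(z)=\begin{pmatrix}\kappa P&E^*\\E&\Xi\end{pmatrix}+z
\]
satisfies $\hM(0)\geq P\oplus\frac\delta2P_\rho$ and is an admissible $(1)$-law on every $B_r$. By Theorem \ref{thm:rep}(b), an admissible sequence $M_n^{(0)}+z$ $G$-converges to
\[
 N(z)=\kappa P+z-E^*X(z)E,\qquad X(z)=z^{-1}P_\rho S(z^{-1}\Xi+1,J_\rho)|_{V_\rho}\quad(\Re z>0).
\]
If $N$ is affine, holomorphic at $0$, or bounded on some $B_{r'}$, then so is $X$.

If (C3) fails, Proposition \ref{prop:res} provides $\rho$ and $\Xi$ for which $X$ is unbounded on every $B_{r'}$.

In the other two cases take $\Xi=P_\rho$, and let $G=P_\rho J_\rho|_{V_\rho}$. For $f\in V_\rho$, the vector $w=S(z^{-1}P_\rho+1,J_\rho)f$ satisfies $w=J_\rho(f-z^{-1}P_\rho w)$. Applying $P_\rho$ gives $zX(z)=G-GX(z)$. Since $\Re G\geq0$,
\[
 X(z)=(z+G)^{-1}G .
\]
If (C1) fails, Lemmas \ref{lem:cond} and \ref{lem:G} let us choose $\rho$ with $G\neq0$. Then $X\neq0$ and $X(z)\to0$ as $z\to+\infty$, so $X$ is not affine.

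If (C2) fails, the same lemmas let us choose $\rho$ such that $\ran G$ is not closed. Suppose that $X(z)=X_0+zX_1+\cdots$ near $0$. The coefficients commute with $G$, and $(z+G)X(z)=G$ gives $GX_0=G$ and $X_0=-GX_1$. Hence $G=-GX_1G$, so $\ran G=\ker(1+GX_1)$ is closed. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:NC}
Let $H=H_1\oplus H_2$ and $A=A_1\oplus0$, where $A_1$ has compact resolvent. Let $Q$ be the projection onto $H_2$. Then \textup{(C2)} holds if and only if $0$ is not an accumulation point of $\se(PQP)$. This is the case if $P[H_2]$ is closed, and in particular if $PQ=QP$.
\end{cor}

\begin{proof}
The operator $(1-A^2)^{-1}-Q$ is compact. If $PQ$ has closed range, then $0$ is not an accumulation point of the spectrum of $PQ(PQ)^*=PQP$.
\end{proof}

This is the setting of \cite{W16}, and the compatibility condition has disappeared. Next we show that the conclusion of Theorem \ref{thm:main}(b) describes the possible limits completely when (C1) fails.

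\begin{thm}\label{thm:closure}
Assume that \textup{(C2)} holds and \textup{(C1)} fails. Then every admissible $0$-analytic law is, on some disc $B_{r'}$, the $G$-limit of an admissible affine sequence.
\end{thm}

\begin{proof}
Let $N(z)=\sum_kz^kN_k$ be such a $(c)$-law on $B_r$, and choose $\eta>0$ with $\sum_k\eta^{-k}\|N_k\|<\infty$. Fix $\lambda>1/(2r)$. Letting $\xi\to\infty$ in $z^{-1}=\lambda+i\xi$ gives $\Re(\lambda N_0+N_1)\geq c$.

By Lemmas \ref{lem:cond} and \ref{lem:G} there is a separable cell $\rho$ such that $G=P_\rho J_\rho|_{V_\rho}$ equals $G_1\oplus0$, where $G_1$ is invertible on an infinite-dimensional subspace $V_1\subseteq V_\rho$. Identify $V_1$ with $\ell_2(\N_0;H)$. We use the usual shift realization of a power series. Let $\Sigma$ be the forward shift on $V_1$, and put
\[
 \iota u=(u,0,0,\dots),\qquad C(x_k)_k=\sum_k\eta^{-k}N_{k+2}x_k,\qquad Y=-\eta\Sigma-G_1^{-1}.
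\]
Extend $C$ and $Y$ by zero to $K_\rho$, and define
\[
 \hM(z)=\begin{pmatrix}N_0&0\\0&P_\rho\end{pmatrix}+z\begin{pmatrix}N_1&C\\-\iota&1+Y\end{pmatrix}.
\]
For $s=1/z$ with $\Re s\geq\lambda$ and $v=(u,w)$,
\[
 \Re\langle v,s\hM(z)v\rangle\geq c|u|^2+|w|^2+(\Re s-\|Y\|)|P_\rho w|^2-(1+\|C\|)|u||P_\rho w| .
\]
So $\hM$ is an admissible affine $(\min\{c/2,1\})$-law on a small disc $B_{r'}$. We may assume $|s|>\eta$ there.

Let $w$ solve \eqref{eq:cell} and put $x=P_\rho w$. Then $w=J_\rho(\iota u-(s+Y)x)$, so $x=G(\iota u-(s+Y)x)\in V_1$. Applying $G_1^{-1}$ gives $(s-\eta\Sigma)x=\iota u$, that is, $x=(z^{k+1}\eta^ku)_k$. Therefore
\[
 \hM^\rho(z)u=(N_0+zN_1)u+zCx=N(z)u ,
\]
and Theorem \ref{thm:rep}(b) applies.
\end{proof}

We now drop the range condition.

\begin{thm}\label{thm:free}
\begin{enumerate}[(a)]
\item If $\se(A)$ is bounded, every $G$-limit of a first order sequence on $B_r$ is bounded on $B_r$. Otherwise, some sequence $M_n^{(0)}+z$ with $0<d\leq M_n^{(0)}\leq\beta$ has a $G$-limit that is unbounded on every $B_{r'}$.
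\item If $A$ has compact resolvent, every $G$-limit of a bounded sequence of $(c)$-laws is bounded. Otherwise, for $0<r'<r$, every $(c)$-law on $B_r$ is the $G$-limit on $B_{r'}$ of a bounded sequence of $(c)$-laws.
\end{enumerate}
\end{thm}

\begin{proof}
Take $V=H$.

(a) The first claim follows from Theorem \ref{thm:rep}(a) and Proposition \ref{prop:bdd}. If $0\neq i\lambda\in\se(A)$, there are unit vectors $w_n\rightharpoonup0$ with $Aw_n-i\lambda w_n\to0$. Hence $|\lambda|\in W_2$. So (C3) fails when $\se(A)$ is unbounded, and Theorem \ref{thm:main} applies.

(b) If $J$ is compact, then $J_\pi=0$ and $\hM^\pi=\hM_{11}$ is bounded (cf.\ \cite{W13}). Otherwise the essential spectrum of the normal operator $J$ contains a point $(1+i\lambda)^{-1}$ with $\lambda\in\R$. Modulo compact operators, $\mathfrak A$ is $C(\se(J))$. Evaluation at this point therefore defines, on any separable Hilbert space $K$, a cell $\rho$ with $\cA_\rho=\{(w,i\lambda w);w\in K\}$.

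Given a $(c)$-law $N$ on $B_r$, take $K$ and $T$ from Proposition \ref{prop:dil}. Then $\hM(z)=z(T(z)-0\oplus i\lambda)$ is a bounded $(c)$-law on $B_{r'}$. Its cell problem says that the second component of $T(z)(u,w)$ vanishes. Hence $\hM^\rho=N$, and Theorem \ref{thm:rep}(b) applies.
\end{proof}

Thus, apart from the choice of the disc, the enlarged class of laws in \cite{BEW} cannot be reduced for any $A$ without compact resolvent. This includes $A=0$ in infinite dimensions and the Maxwell operator on a bounded domain.

\begin{exa}[The growth rate $1/|z|$ is attained]
Suppose that $A$ does not have compact resolvent. Let $\Theta\in L(H)$ be selfadjoint with spectrum $[-1,1]$. Theorem \ref{thm:free}(b) applies to $N(z)=cz+z(z+i\Theta)^{-1}$. For $\Re z^{-1}=\nu$ and $|z|\leq1$ we have $\|N(z)-cz\|=|z|/\Re z=1/(\nu|z|)$. So the order of growth in \cite[Corollary 3.5]{BEW} is optimal for every such $A$.
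\end{exa}

\begin{exa}[The $(NC)$-property does not imply (C2)]\label{ex:angle}
In Corollary \ref{cor:NC} let $H_1=H_2=L_2(0,1)$, let $A_1=\partial_x+i$ with periodic boundary conditions, and let
\[
 V=\{(\sqrt{1-x}\,f,\sqrt x\,f);\,f\in L_2(0,1)\}.
\]
On $V$, the operator $PQP$ is unitarily equivalent to multiplication by $x$, so (C2) fails. Theorem \ref{thm:main} gives an admissible sequence $M_n^{(0)}+z$ whose $G$-limit is not analytic at $0$. Since $M_n'(0)=1$, the compatibility condition holds, and the sequence meets all stated hypotheses of the main theorem of \cite{W16}. The proof given there uses that $V$ is the sum of a subspace of $H_1$ and a subspace of $H_2$, that is, $PQ=QP$. With this assumption added, the analyticity and range assertions of that theorem follow from Theorem \ref{thm:main}(b) and Corollary \ref{cor:NC}.
\end{exa}

\section{Applications}\label{sec:app}

A subscript $0$ on a differential operator denotes the closure of its restriction to test functions.

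\subsection*{Thermodynamics}
Let $\Omega\subseteq\R^3$ be open and $\Omega_1\subseteq\Omega$ measurable. In $L_2(\Omega)\oplus L_2(\Omega)^3$ let
\[
 A=\begin{pmatrix}0&\dive\\\grad_0&0\end{pmatrix},\qquad V=L_2(\Omega_1)\oplus\{0\}.
\]
The admissible laws $\diag(\vartheta_n,0)+z\diag(\sigma_n,\kappa_n^{-1})$ describe heat conduction with absorption, parabolic on $\Omega_1$ and elliptic elsewhere. The conductivities $\kappa_n$ may be nonsymmetric and nonlocal. With the Dirichlet Laplacian $\Delta_D$,
\[
 P(1-A^2)^{-1}P=\chi_{\Omega_1}(1-\Delta_D)^{-1}\chi_{\Omega_1}\oplus0 .
\]
If $\Omega_1$ is bounded, this operator is compact by Rellich's theorem, so (C1) holds. Hence homogenization creates no memory and preserves $0$-analyticity. This includes $\Omega=\R^3$, where the $(NC)$-property fails.

If $\Omega_1=\Omega$, then (C3) holds for every $\Omega$. Indeed, if $w=(\theta,q)$ and $(w,Aw)$ is $L$-aligned, then $|\grad_0\theta|\leq L$ and
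\[
 |\langle w,Aw\rangle|=2|\Im\langle q,\grad_0\theta\rangle|\leq2L .
\]
For $\Omega_1=\Omega=\R^3$ the essential spectrum in (C2) is $[0,1]$. In this case all limits of admissible sequences are bounded, but some limits of affine ones are not analytic at $0$.

\subsection*{Electromagnetism}
Let $\Omega\subseteq\R^3$ be a bounded Lipschitz domain and
\[
 A=\begin{pmatrix}0&-\curl\\\curl_0&0\end{pmatrix},\qquad M_n(z)=\begin{pmatrix}\eps_n&0\\0&\mu_n\end{pmatrix}+z\begin{pmatrix}\sigma_n&0\\0&0\end{pmatrix}.
\]
By the compact embedding theorem of \cite{Picard84}, $A$ has the $(NC)$-property and $\ran\grad_0$ has finite codimension in $\ker\curl_0$. By Theorem \ref{thm:free}(a), every first order sequence has bounded limits. This holds even if the eddy current region, where $\eps_n$ vanishes, oscillates with $n$. For such sequences the boundedness hypothesis on the limit in \cite[Section 3.3]{BFSW} is automatic.

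Now let $V=L_2(\Omega_1)^3\oplus L_2(\Omega)^3$, where $\Omega_1$ is a Lipschitz domain with closure in $\Omega$. This models a dielectric inclusion in an eddy current region. Multiplication by $\chi_{\Omega_1}$ does not preserve $\ker\curl_0$, so $P$ does not commute with the projection onto $\ker A$. However, every function in $H^1(\Omega_1)$ extends to one in $H^1_0(\Omega)$. Hence $\chi_{\Omega_1}\ran\grad_0=\grad H^1(\Omega_1)$, which is closed by Poincar\'e's inequality. It follows that $P[\ker A]$ is closed, and (C2) holds by Corollary \ref{cor:NC}. Condition (C1) fails, because $JP$ is the identity on $\{0\}\oplus\ker\curl$. By Theorems \ref{thm:main} and \ref{thm:closure}, the limits of general admissible affine sequences are exactly the admissible $0$-analytic laws.

\section{Auxiliary results on effective laws}\label{sec:aux}

We first express the three conditions in terms of cells. Restrictions of cells to reducing subspaces are cells, and so are direct sums. Since $\mathfrak A$ is separable, every countable subset of $K_\pi$ lies in a separable subspace reducing $\pi(\mathfrak A)$. We call the restriction to such a subspace a separable subcell.

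\begin{lem}\label{lem:cond}
\begin{enumerate}[(i)]
\item If \textup{(C1)} holds, then $J_\rho P_\rho=0$ for every cell. Otherwise $J_\rho P_\rho$ has infinite rank for some separable cell.
\item If \textup{(C2)} holds, then $J_\rho P_\rho$ has closed range for every cell. Otherwise its range is not closed for some separable cell.
\item If $\tau\in W_L$, there is an $L$-aligned $(w,a)\in\cA_\pi$ with $|\langle w,a\rangle|=\tau$. If $(w,a)\in\cA_\pi$ is $L$-aligned and $\langle w,a\rangle\neq0$, then $|\langle w,a\rangle|\in W_{L+1}$.
\item If $\se(A)\subseteq i(-\omega,\omega)$, then $|\langle w,a\rangle|\leq\omega|w|^2$ on $\cA_\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cells vanish on compact operators. If $JP$ is not compact, then $J_\pi P_\pi y\neq0$ for some $y$. Take the sum of countably many copies of a separable subcell containing $y$.

(ii) A bounded operator $X$ has closed range if and only if $0$ is not an accumulation point of $\sigma(X^*X)$. We have $(JP)^*JP=P(1-A^2)^{-1}P$. The spectrum of its image under a cell is contained in its essential spectrum, with equality for $\pi$. This proves the first claim. If (C2) fails, there are thus unit vectors $x_k\perp\ker(J_\pi P_\pi)$ with $J_\pi P_\pi x_k\to0$. Take a separable subcell containing them.

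(iii) The operator $J$ is unitary from $H$ onto $D(A)$ with the graph norm. So $\cA_\pi$ consists of the classes of $(w_n,Aw_n)_n$, where $(w_n)_n$ is bounded in $D(A)$ and tends weakly to $0$ in $D(A)$ along $\mathcal U$. This gives the first claim.

For the second, recall that the weak topology is metrizable on bounded subsets of $D(A)$. Choose a subsequence with $w_n\rightharpoonup0$ along which the finitely many quantities in the definition of alignment tend to their $\mathcal U$-limits. After normalization, $(w_n,Aw_n)$ is $(L+1)$-aligned for large $n$.

(iv) Let $\chi$ be the spectral projection of $A$ for $i[-\omega,\omega]$. Then $(1-\chi)J$ is compact, so $(1-\chi)w_n\to0$ in norm along $\mathcal U$. Now use
\[
 \langle w_n,Aw_n\rangle=\langle\chi w_n,A\chi w_n\rangle+\langle(1-\chi)w_n,Aw_n\rangle.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:G}
Let $\rho$ be a cell and $G=P_\rho J_\rho|_{V_\rho}$. Then $\ker G=\ker G^*=V_\rho\cap\ker J_\rho$. The range of $G$ is closed if and only if that of $J_\rho P_\rho$ is. In that case $G$ is invertible on $V_\rho\ominus\ker G$.
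\end{lem}

\begin{proof}
All claims follow from $\max\{|Gx|,|G^*x|\}^2\leq|J_\rho x|^2=\Re\langle x,Gx\rangle$ for $x\in V_\rho$.
\end{proof}

In the next two proofs $\hM(z)=\hM^{(0)}+z\hM^{(1)}(z)$ is of first order. We put $\Gamma=(\hM^{(0)})^{1/2}$ and denote its restrictions to $H$ and to the cell by $\Gamma_1$ and $\Gamma_2$. Thus $\hM^{(0)}_{jk}=\Gamma_j^*\Gamma_k$. If $\hM$ is admissible, then $\ran\Gamma=V\oplus V_\rho$, and hence $\ran\Gamma_2^*=V_\rho$.

\begin{prop}\label{prop:ana}
Let $\rho$ be a cell such that $J_\rho P_\rho$ has closed range. If $\hM$ is admissible and $0$-analytic, then so is $\hM^\rho$, and $dP\leq\hM^\rho(0)\leq\beta P$. If moreover $J_\rho P_\rho=0$ and $\hM$ is affine, then $\hM^\rho$ is affine.
\end{prop}

\begin{proof}
Fix $\lambda>1/(2r)$. Put $Y(z)=\lambda\hM^{(0)}+\hM^{(1)}(z)$ and $\zeta=z/(1-\lambda z)$, so that
\[
 z^{-1}\hM(z)=\zeta^{-1}\Gamma^2+Y(z).
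\]
We have $\Re Y(z)\geq c$ when $\Re z^{-1}=\lambda$. Hence $\Re Y(0)\geq c$, and the functions
\[
 S_0(z)=S(Y_{22}(z),J_\rho),\qquad F(z)=\Gamma_2S_0(z)\Gamma_2^*
\]
are holomorphic near $0$.

Let $Z=\ker(J_\rho\Gamma_2^*)$, with orthogonal projection $\Pi$. By Lemma \ref{lem:S}, $S_0\Gamma_2^*\Pi=0$ and $\Pi\Gamma_2S_0=0$. Thus $F(z)=0\oplus F_1(z)$ on $Z\oplus Z^\perp$, and $Z$ does not depend on $z$. The same lemma gives $\gamma>0$ with
\[
 \Re\langle p,F(0)p\rangle\geq c|S_0(0)\Gamma_2^*p|^2\geq\gamma|J_\rho\Gamma_2^*p|^2 .
\]
The range of $J_\rho\Gamma_2^*$ equals that of $J_\rho P_\rho$ and is closed. So $F_1(0)$ is invertible, and $(\zeta+F_1(z))^{-1}$ is holomorphic near $0$.

Let $z>0$ be small, let $w$ solve \eqref{eq:cell}, and put $p=\zeta^{-1}(\Gamma_1u+\Gamma_2w)$. The cell problem says that $w=-S_0(\Gamma_2^*p+Y_{21}u)$. Consequently,
\begin{align*}
 (\zeta+F)p&=(\Gamma_1-\Gamma_2S_0Y_{21})u,\\
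 z^{-1}\hM^\rho(z)u&=(Y_{11}-Y_{12}S_0Y_{21})u+(\Gamma_1^*-Y_{12}S_0\Gamma_2^*)p .
\end{align*}
Splitting $p$ along $Z\oplus Z^\perp$, we obtain
\begin{multline}\label{eq:exp}
 \hM^\rho(z)=(1-\lambda z)\Gamma_1^*\Pi\Gamma_1+z(Y_{11}-Y_{12}S_0Y_{21})\\
 +z(\Gamma_1^*-Y_{12}S_0\Gamma_2^*)(\zeta+F_1)^{-1}(1-\Pi)(\Gamma_1-\Gamma_2S_0Y_{21}).
\end{multline}
The right-hand side is holomorphic near $0$, and it extends $\hM^\rho$ by the identity theorem. Away from $0$, $\hM^\rho$ is bounded by \eqref{eq:eff}. So $z^{-1}(\hM^\rho(z)-\hM^\rho(0))$ is bounded on $B_r$.

Since $Z^\perp$ is the closure of $\ran(\Gamma_2J_\rho^*)$,
\[
 \langle u,\hM^\rho(0)u\rangle=|\Pi\Gamma_1u|^2=\inf_{y\in K_\rho}|\Gamma(u,J_\rho^*y)|^2 .
\]
This number lies between $d|Pu|^2$ and $\beta|Pu|^2$.

If $J_\rho P_\rho=0$, then $\Pi=1$ and the last term of \eqref{eq:exp} vanishes. If also $\hM$ is affine, then $Y$ and $S_0$ are constant, so $\hM^\rho$ is affine.
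\end{proof}

\begin{prop}\label{prop:bdd}
Let $\hM$ be a first order law on $B_r$ with values in $L(H\oplus K_\pi)$. Assume either that $\se(A)$ is bounded, or that $\hM$ is admissible and \textup{(C3)} holds. Then $\hM^\pi$ is bounded on $B_r$.
\end{prop}

\begin{proof}
Let $z\in B_r$, $s=1/z$ and $|u|=1$. Let $(w,a)$ solve \eqref{eq:cell}, and put $m=|\Gamma_2w|$. We have $|zw|\leq\|\hM(z)\|/c$ and
\[
 \hM^\pi(z)u=\hM_{11}(z)u+\Gamma_1^*\Gamma_2w+\hM^{(1)}_{12}(z)\,zw .
\]
So it suffices to bound $m$ independently of $z$ and $u$.

We may assume $m\geq2\beta+8\beta^2/c$. Since $\|\Gamma\|\leq\beta$, this gives $|w|\geq\max\{1,2\beta/c\}$. The cell problem reads
\[
 a=-s\Gamma_2^*(\Gamma_1u+\Gamma_2w)-g,\qquad g=\hM^{(1)}_{21}(z)u+\hM^{(1)}_{22}(z)w,
\]
and $|g|\leq2\beta|w|$. From $\Re\langle w,a\rangle=0$ we get
\[
 c|w|^2\leq|\langle w,s\hM_{21}(z)u\rangle|\leq\beta|s|m+\beta|w| .
\]
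Hence $|w|^2\leq2\beta|s|m/c$ and $|w||g|\leq4\beta^2|s|m/c$. It follows that
\begin{equation}\label{eq:low}
 |\langle w,a\rangle|\geq|s|m\Big(m-\beta-\frac{4\beta^2}c\Big)\geq\frac{|s|m^2}2\geq\frac{cm}{4\beta}|w|^2 .
\end{equation}
If $\se(A)$ is bounded, Lemma \ref{lem:cond}(iv) now bounds $m$.

If $\hM$ is admissible, then $|(1-P_\pi)a|\leq|g|\leq2\beta|w|$ and $|P_\pi w|\leq m/\sqrt d$. Therefore
\[
 |P_\pi w||P_\pi a|\leq\frac m{\sqrt d}|s|\beta(\beta+m)+|w||g|\leq\Big(\frac{2\beta}{\sqrt d}+1\Big)|s|m^2 .
\]
By \eqref{eq:low}, the pair $|w|^{-1}(w,a)$ is $L$-aligned with $L=\max\{2\beta,2+4\beta/\sqrt d\}$. Lemma \ref{lem:cond}(iii) and \eqref{eq:low} give $cm/(4\beta)\leq\sup W_{L+1}$, which is finite by (C3).
\end{proof}

For the converse we choose coefficients that turn aligned pairs into approximate eigenvectors of high frequency.

\begin{prop}\label{prop:res}
Suppose that \textup{(C3)} fails. Then there are a separable cell $\rho$ with $\dim V_\rho=\infty$, a number $\delta>0$ and an operator $\Xi$ with $\delta P_\rho\leq\Xi\leq\delta^{-1}P_\rho$ such that
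\[
 \sup_{\Re s=\nu}|s|\,\|P_\rho S(s\Xi+1,J_\rho)P_\rho\|=\infty\qquad\text{for all }\nu>0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:cond}(iii) there are $L$ and $L$-aligned pairs $(w_k,a_k)\in\cA_\pi$ with $2L\leq\tau_k:=|\langle w_k,a_k\rangle|\to\infty$. Let $\rho_k$ be a separable subcell containing $w_k$ and $a_k$, and let $\rho=\bigoplus_k\rho_k$. We work in the $k$th summand, omit the index $k$, and write $P$ for $P_\rho$.

Put $m=|Pw|\leq1$ and $\alpha=\langle Pw,Pa\rangle$. The number $\langle w,a\rangle$ is purely imaginary and $|\alpha-\langle w,a\rangle|\leq L$. Hence $|\Re\alpha|\leq L$ and $|\Im\alpha|\geq\tau/2$. In particular $m>0$. The vectors $e=Pw/m$ and $b=mPa/\alpha$ satisfy $|e|=1$, $\langle e,b\rangle=1$ and $|b|\leq2L$. Define
\[
 \Xi_k=b\otimes b+P-e\otimes e ,
\]
so that $\Xi_ke=b$. For $v=\xi e+v'\in\ran P$ with $v'\perp e$ we have
\[
 \langle v,\Xi_kv\rangle=|\langle b,v\rangle|^2+|v'|^2,\qquad\xi=\langle b,v\rangle-\langle b,v'\rangle .
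\]
So $\delta P\leq\Xi_k\leq\delta^{-1}P$ with $\delta^{-1}=2+4L^2$. Let $\Xi=\bigoplus_k\Xi_k$.

Suppose that the supremum equals $C<\infty$ for some $\nu$. Choose $s=\nu-i\Im\alpha/m^2$, so that $|s|\geq\tau/(2m^2)$. Let $S=S(s\Xi+1,J_\rho)$ and $f=(s\Xi+1)w+a$. Then $w=Sf$, $|(1-P)f|\leq1+L$, and
\[
 |Pf|=\big|(\nu+\Re\alpha/m^2)mb+me\big|\leq C_1/m,\qquad C_1=2L\nu+2L^2+1 .
\]
By Lemma \ref{lem:S}, $|S^*Pv|^2\leq\Re\langle v,PSPv\rangle$ for all $v$. Thus $\|PS\|^2\leq C/|s|$, and
\[
 m=|PSf|\leq\frac{CC_1}{|s|m}+(1+L)\sqrt{\frac C{|s|}}\leq m\Big(\frac{2CC_1}\tau+(1+L)\sqrt{\frac{2C}\tau}\Big).
\]
This is impossible for large $\tau=\tau_k$.
\end{proof}

Finally we show that every law is a Schur complement of a bounded one.

\begin{prop}\label{prop:dil}
Let $N$ be a $(c)$-law on $B_r$ and $0<r'<r$. There are a separable Hilbert space $K$ and a holomorphic $T\colon B_{r'}\to L(H\oplus K)$ such that $\Re T(z)\geq c$, the function $zT(z)$ is bounded, and
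\[
 T(z)(u,w)=(f,0)\quad\Longrightarrow\quad f=z^{-1}N(z)u .
\]
\end{prop}

\begin{proof}
Put $\sigma=z^{-1}-1/(2r)$ and $\delta=1/(2r')-1/(2r)$. On $B_{r'}$ we have $\delta<\Re\sigma\leq|\sigma|\leq1/|z|$. The function $\Phi(\sigma)=z^{-1}N(z)-c$ is holomorphic with $\Re\Phi\geq0$ for $\Re\sigma>0$. The Herglotz formula and Naimark's dilation theorem (for the latter see \cite[Chapter 4]{Pau}) give a separable Hilbert space $\mathcal X$, a unitary $U$ on $\mathcal X$ and $R\in L(H,\mathcal X)$ with
\[
 \Phi(\sigma)=i\Im\Phi(1)+R^*(U+\omega)(U-\omega)^{-1}R,\qquad\omega=\frac{\sigma-1}{\sigma+1}.
\]
For $|\theta|<\pi$ and $t=\tan(\theta/2)$,
\[
 \frac{e^{i\theta}+\omega}{e^{i\theta}-\omega}=\frac{\sigma+it}{1+it\sigma}=it+\frac{1+t^2}{\sigma^{-1}+it}.
\]
For $\pi/2\leq|\theta|\leq\pi$ the left-hand side has modulus at most $(1+|\sigma|)/\Re\sigma$. Let $K$ be the spectral subspace of $U$ for $|\theta|\leq\pi/2$, with projection $P_K$. Let $\Theta$ be the selfadjoint contraction on $K$ corresponding to $t$, and let $R_0=(1+\Theta^2)^{1/2}P_KR$. With $\zeta=1/\sigma$ we obtain
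\[
 \Phi(\sigma)=\Phi_0(\sigma)+R_0^*(\zeta+i\Theta)^{-1}R_0 ,
\]
where $\Re\Phi_0\geq0$ and $\|\Phi_0(\sigma)\|\leq C|\sigma|$ for $\Re\sigma>\delta$.

The second term may grow like $|\sigma|^2$. To remove this growth we couple $i\Theta$ to a damped variable. On $K\oplus K$ put
\[
 \Lambda=\begin{pmatrix}i\Theta&i\Theta\\i\Theta&|\Theta|\end{pmatrix},\qquad\Psi(\sigma)=(\zeta+\Lambda)^{-1}.
\]
The matrices $\Lambda_\pm=\left(\begin{smallmatrix}\pm i&\pm i\\\pm i&1\end{smallmatrix}\right)$ have real part $\diag(0,1)$, and $(1,0)$ is not an eigenvector. So their eigenvalues have positive real parts, and $\eta(\eta+\Lambda_\pm)^{-1}$ is bounded for $\Re\eta\geq0$. In the spectral representation of $\Theta$, the operator $\Lambda$ acts as $|t|\Lambda_\pm$. Hence
\begin{equation}\label{eq:Psi1}
 \|\Psi(\sigma)\|\leq C'|\sigma| .
\end{equation}
Let $(p,q)=\Psi(\sigma)(x,y)$. Then $y-x=\zeta(q-p)+(|\Theta|-i\Theta)q$. Using $\Re\zeta\geq\delta|\zeta|^2$, $|\Theta|\geq\Theta^2$ and the Cauchy--Schwarz inequality, we find
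\begin{equation}\label{eq:Psi2}
 \Re\langle(x,y),\Psi(\sigma)(x,y)\rangle\geq\delta|\zeta|^2(|p|^2+|q|^2)+|\Theta q|^2\geq\frac{|y-x|^2}{2+2/\delta}.
\end{equation}
Let $\kappa=\sqrt{c(2+2/\delta)}$ and $R_1(u,w)=(R_0u,R_0u+\kappa w)$. Define
\[
 T(z)=\big((c+\Phi_0(\sigma))\oplus0\big)+R_1^*\Psi(\sigma)R_1 .
\]
Then $zT(z)$ is bounded by \eqref{eq:Psi1}, and $\Re T(z)\geq c$ by \eqref{eq:Psi2}. With $(p,q)=\Psi(\sigma)R_1(u,w)$,
\[
 T(z)(u,w)=\big((c+\Phi_0(\sigma))u+R_0^*(p+q),\ \kappa q\big).
\]
If the second component vanishes, then $q=0$ and $(\zeta+i\Theta)p=R_0u$. The first component is then $(c+\Phi(\sigma))u=z^{-1}N(z)u$.
\end{proof}

\end{document}
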